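\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mpr}{\mathcal{P}_2(\R^d)}
\newcommand{\law}{\mathcal{L}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}

\title[Gradients of the regularized Wasserstein distance]{A short proof of the convergence of the gradients of the regularized squared Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertucci and Lions regularized the squared Wasserstein distance to a fixed measure by a sup-convolution. They proved that, along any family converging to a point of differentiability, the gradients of the regularizations converge strongly to the gradient at that point. We give an elementary proof of this theorem. A projection onto a convex set of random variables produces a paraboloid which touches the lifted squared distance from above. This one inequality gives both the $C^{1,1}$ regularity and the convergence of the gradients, with an explicit estimate. Neither weak convergence nor any result on optimal transport maps is used.
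\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Comparison principles for Hamilton-Jacobi equations on sets of probability measures require a penalization with which to double the variables. The squared Wasserstein distance is the obvious candidate, but it lacks the regularity expected of a test function. Bertucci and Lions \citep{bl} overcame this by applying the regularization of Lasry and Lions \citep{lasry} to its Hilbertian lift \citep{lionscours}; see also \citep{bls} for a later application. Their main result, Theorem 5.1 in \citep{bl}, says that the gradients of the regularized functions converge strongly along every family which tends to a point of differentiability, however slowly. The purpose of this note is to prove that theorem in a simpler way.

The proof in \citep{bl}, the only one we know of, first derives the regularity of the approximation from its semi-convexity and semi-concavity. It then obtains weak convergence of the gradients from a theorem of Moreau. Finally it bounds their norms, and matches this bound with the norm of the limit, which is computed through the theorem of Alfonsi and Jourdain \citep{alfonsi} on optimal maps. We replace all these steps by two uses of a single inequality, which follows from the projection theorem in a Hilbert space. Two ideas are borrowed. The description of the maximizer in the sup-convolution by a projection comes from the work on metric extrapolation \citep{gnt1,kkn,gnt2}. The device by which Fr\'echet differentiability yields convergence in norm goes back to \v{S}mulian \citep{smulian}; see also \citep{asplund}. Our contribution is to combine them into a complete proof which needs none of the results above.

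After recalling the setting, we establish the inequality in Section \ref{sec:approx}. We deduce the regularity in Section \ref{sec:reg} and the theorem in Section \ref{sec:conv}. We do not revisit the application to Hamilton-Jacobi equations given in \citep{bl}.

\section{Preliminaries}
\subsection{Lifting the Wasserstein distance}
Let $\mpr$ be the set of Borel probability measures $\mu$ on $\R^d$ with $M_2(\mu):=\int|x|^2\mu(dx)<\infty$, and let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. The Wasserstein distance is
\[
W_2(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}c(\gamma),\qquad c(\gamma):=\left(\int_{\R^d\times\R^d}|x-y|^2\gamma(dx,dy)\right)^{\frac12}.
\]
Fix a standard atomless probability space $(\Omega,\mathcal A,\mathbb P)$ and set $H=L^2(\Omega,\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $X\sim\mu$ if the law $\law(X)$ of $X$ is $\mu$. Recall that an atomless probability space carries a random variable with any prescribed Borel law on $\R^n$.

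The next fact is classical. Its only role is to transfer the problem to $H$.
\begin{Lemma}\label{lemma:lift}
If $X\in H$ and $\rho\in\mpr$, then $W_2(\law(X),\rho)=\inf_{Y\sim\rho}\|X-Y\|$.
\end{Lemma}
\begin{proof}
Both sides are $1$-Lipschitz in $X$, so we may assume that $X$ takes finitely many values $x_i$, each with positive probability. Every $\gamma\in\Pi(\law(X),\rho)$ is then the law of a pair $(X,Y)$: on each atomless space $\{X=x_i\}$, choose $Y$ with law $\gamma(dy\,|\,x_i)$. The two infima thus run over the same values.
\end{proof}

\subsection{Notions of differentiability}\label{sec:diff}
As in \citep{bl}, differentiability is meant in the sense of Fr\'echet. Thus $U:H\to\R$ is differentiable at $X_0$, with gradient $P_0$, if the remainder
\begin{equation}\label{eq:R}
R(X):=U(X)-U(X_0)-\langle P_0,X-X_0\rangle
\end{equation}
satisfies
\begin{equation}\label{eq:omega}
\omega(r):=\frac1r\sup_{\|X-X_0\|\le r}|R(X)|\longrightarrow0\quad\text{as } r\to0.
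\end{equation}
It is $C^{1,1}$ if it is differentiable everywhere and its gradient is Lipschitz.

The corresponding notion on $\mpr$ is needed only for Corollary \ref{cor}. A function $\Phi:\mpr\to\R$ has the differential $D_\mu\Phi(\mu,\cdot)\in L^2_\mu(\R^d,\R^d)$ at $\mu$ if there is a nondecreasing $\eta:[0,\infty)\to[0,\infty]$ with $\eta(0^+)=0$ such that, for all $\mu'\in\mpr$ and $\gamma\in\Pi(\mu,\mu')$,
\[
\left|\Phi(\mu')-\Phi(\mu)-\int_{\R^d\times\R^d}D_\mu\Phi(\mu,x)\cdot(y-x)\gamma(dx,dy)\right|\le c(\gamma)\,\eta(c(\gamma)).
\]
Taking $\gamma=\law(X_0,X)$, we see that $U=\Phi\circ\law$ is then differentiable at every $X_0\sim\mu$, with gradient $D_\mu\Phi(\mu,X_0)$ and with $\omega\le\eta$.

\section{The approximation}\label{sec:approx}
Throughout, $\nu\in\mpr$ is fixed and arbitrary, $m=M_2(\nu)$ and $\Phi(\mu)=W_2^2(\mu,\nu)$.

\subsection{Definition and lift}
For $\delta\in(0,1)$, the approximation of \citep{bl} is
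\[
\Phi_\delta(\mu)=\sup_{\mu'\in\mpr}\left\{W_2^2(\mu',\nu)-\frac1\delta W_2^2(\mu',\mu)\right\}.
\]
By Lemma \ref{lemma:lift}, the lifts $U=\Phi\circ\law$ and $U_\delta=\Phi_\delta\circ\law$ are
\begin{equation}\label{eq:def}
U(X)=\inf_{Y\sim\nu}\|X-Y\|^2,\qquad U_\delta(X)=\sup_{X'\in H}\left\{U(X')-\frac1\delta\|X'-X\|^2\right\}.
\end{equation}

\subsection{A touching paraboloid}
Let $C$ be the closed convex hull of $\{Y\in H: Y\sim\nu\}$. Since $\|Y\|^2=m$ whenever $Y\sim\nu$, the elements of $C$ have norm at most $\sqrt m$, and expanding the square gives
\begin{equation}\label{eq:support}
U(X)=\|X\|^2+m-2\sup_{Y'\in C}\langle X,Y'\rangle.
\end{equation}
Let $\pi:H\to C$ be the nearest point projection. By the projection theorem (Theorem 5.2 and Proposition 5.3 in \citep{brezis}), $\pi$ is well defined and $1$-Lipschitz, and $\langle W-\pi(W),Y'-\pi(W)\rangle\le0$ for all $W\in H$ and $Y'\in C$.

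To $X\in H$ and $\delta\in(0,1)$ we associate
\begin{equation}\label{eq:YZP}
Y=\pi\left(\frac X\delta\right),\qquad Z=\frac{X-\delta Y}{1-\delta},\qquad P=2(Z-Y)=\frac2\delta(Z-X).
\end{equation}

\begin{Lemma}\label{lemma:key}
For every $k\in H$,
\begin{equation}\label{eq:key}
U(Z+k)\le U(Z)+\langle P,k\rangle+\|k\|^2.
\end{equation}
\end{Lemma}
\begin{proof}
The vector $Z$ is a positive multiple of $X/\delta-\pi(X/\delta)$, so $Y$ maximizes $\langle Z,\cdot\rangle$ on $C$. The choice $Y'=Y$ in \eqref{eq:support} is therefore optimal at $Z$, and it is admissible at $Z+k$. Hence
\[
U(Z+k)-U(Z)\le\|Z+k\|^2-\|Z\|^2-2\langle k,Y\rangle=\langle P,k\rangle+\|k\|^2.\qedhere
\]
\end{proof}

\section{Regularity of the approximation}\label{sec:reg}
Our first use of \eqref{eq:key} is to insert it in the definition of $U_\delta$.

\begin{Prop}\label{prop:reg}
Let $\delta\in(0,1)$ and $X\in H$, and let $Z,P$ be given by \eqref{eq:YZP}. Then $Z$ is the unique maximizer in the definition of $U_\delta(X)$ and, for all $h\in H$,
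\begin{equation}\label{eq:taylor}
-\frac{\|h\|^2}{\delta}\le U_\delta(X+h)-U_\delta(X)-\langle P,h\rangle\le\frac{\|h\|^2}{1-\delta}.
\end{equation}
Consequently $U_\delta$ is $C^{1,1}$, with $\nabla U_\delta(X)=P=\frac{2}{1-\delta}\big(X-\pi(X/\delta)\big)$.
\end{Prop}
\begin{proof}
Set $a=U(Z)-\delta^{-1}\|Z-X\|^2$. Writing $X'=Z+k$ in \eqref{eq:def} and using $P=\frac2\delta(Z-X)$, we find
\[
U_\delta(X+h)-a-\langle P,h\rangle=\sup_{k\in H}\left\{U(Z+k)-U(Z)-\langle P,k\rangle-\frac1\delta\|k-h\|^2\right\}.
\]
The term in braces equals $-\delta^{-1}\|h\|^2$ at $k=0$. By \eqref{eq:key}, it never exceeds
\[
\|k\|^2-\frac1\delta\|k-h\|^2=\frac{\|h\|^2}{1-\delta}-\frac{1-\delta}{\delta}\left\|k-\frac{h}{1-\delta}\right\|^2.
\]
For $h=0$, this shows that $U_\delta(X)=a$ and that only $k=0$ is optimal. For general $h$, it gives \eqref{eq:taylor}. Hence $\nabla U_\delta(X)=P$, which is Lipschitz in $X$ because $\pi$ is.
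\end{proof}

\begin{Rem}
The regularity of $U_\delta$ and the identity $\nabla U_\delta(X)=\frac2\delta(Z-X)$ are Propositions 4.1 and 4.2 in \citep{bl}. The law of $Z$ is the metric extrapolation of \citep{gnt1} from $\nu$ to $\law(X)$ at time $(1-\delta)^{-1}$. The formula for $Z$, with $C$ described through the convex order, is obtained from transport duality in \citep{kkn} and from a minimax theorem in Section 3.3 of \citep{gnt2}. Starting from the formula and checking it, as above, avoids both tools.
\end{Rem}

\section{Convergence of the gradients}\label{sec:conv}
Our second use of \eqref{eq:key} is to compare it with the expansion of $U$ at a point of differentiability. This gives Theorem 5.1 of \citep{bl}, together with an estimate.

\begin{Theorem}\label{thm:main}
Assume that $U$ is differentiable at $X_0\in H$, and let $\omega$ be given by \eqref{eq:omega}. For all $X\in H$ and $\delta\in(0,1)$,
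\begin{equation}\label{eq:estimate}
\|\nabla U_\delta(X)-\nabla U(X_0)\|\le t+4\,\omega(2t),\qquad t:=\frac{\|X-X_0\|+\delta(1+\|X_0\|+\sqrt m)}{1-\delta}.
\end{equation}
In particular, whenever $\|X_\delta-X_0\|\to0$ as $\delta\to0$,
\[
\lim_{\delta\to0}\|\nabla U_\delta(X_\delta)-\nabla U(X_0)\|=0.
\]
\end{Theorem}
\begin{proof}
Let $P_0=\nabla U(X_0)$ and let $Y,Z,P$ be given by \eqref{eq:YZP}, so that $P=\nabla U_\delta(X)$. In terms of the remainder \eqref{eq:R}, inequality \eqref{eq:key} reads
\[
\langle P_0-P,k\rangle\le\|k\|^2+R(Z)-R(Z+k).
\]
Since $(1-\delta)(Z-X_0)=X-X_0+\delta(X_0-Y)$ and $\|Y\|\le\sqrt m$, we have $\|Z-X_0\|\le t$. If $\|k\|=t$, both $Z$ and $Z+k$ thus lie within distance $2t$ of $X_0$, where $|R|\le2t\,\omega(2t)$. The supremum over these $k$ gives
\[
t\,\|P_0-P\|\le t^2+4t\,\omega(2t),
\]
which is \eqref{eq:estimate} since $t>0$. For $X=X_\delta$ and $\delta\to0$, we have $t\to0$, hence $\omega(2t)\to0$.
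\end{proof}

\begin{Rem}
Testing a one-sided inequality on a whole small sphere is the classical argument of \v{S}mulian \citep{smulian}. It shows in general that the subdifferential of a continuous convex function is norm continuous at points of Fr\'echet differentiability, see \citep{asplund}. As it bounds $\|P-P_0\|$ itself, there is no weak limit to identify and no need to know the value of $\|\nabla U(X_0)\|$.
\end{Rem}

It remains to translate the theorem back to measures, which recovers Corollary 5.3 of \citep{bl}.

\begin{Cor}\label{cor}
Each $\Phi_\delta$ is differentiable on $\mpr$. Assume that $\Phi$ is differentiable at $\mu$, that $\delta_n\in(0,1)$ tends to $0$, and that $\mu_n\in\mpr$ and $\gamma_n\in\Pi(\mu,\mu_n)$ satisfy $c(\gamma_n)\to0$. Then
\[
\lim_{n\to\infty}\int_{\R^d\times\R^d}|D_\mu\Phi_{\delta_n}(\mu_n,y)-D_\mu\Phi(\mu,x)|^2\gamma_n(dx,dy)=0.
\]
\end{Cor}
\begin{proof}
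We first check that $\nabla U_\delta(X)$ is a function of $X$. This is a general property of lifts \citep{lionscours}, which is easy to see here. Let $X\sim\rho$, let $Z$ be the maximizer for $U_\delta(X)$, and write $\law(X,Z)=\rho(dx)\kappa_x(dz)$. Choose $(X',Z',Z'')$ with law $\rho(dx)\kappa_x(dz')\kappa_x(dz'')$. The equality $U(Z)-\delta^{-1}\|Z-X\|^2=U_\delta(X)$ depends only on $\law(X,Z)$, so $Z'$ and $Z''$ are both maximizers for $U_\delta(X')$. By uniqueness $Z'=Z''$, so for $\rho$-almost every $x$, $\kappa_x$ is the Dirac mass at some point $S(x)$.

It follows that $S(X)$ is the maximizer for every $X\sim\rho$. Any coupling with first marginal $\rho$ is the law of a pair $(X,X+h)$. Hence \eqref{eq:taylor} shows that $\Phi_\delta$ has the differential $D_\mu\Phi_\delta(\rho,x)=\frac2\delta(S(x)-x)$ at $\rho$, and $\nabla U_\delta(X)=D_\mu\Phi_\delta(\rho,X)$.

Now choose $(X_0^n,X^n)$ with law $\gamma_n$. The integral in the statement equals $\|\nabla U_{\delta_n}(X^n)-\nabla U(X_0^n)\|^2$. By Section \ref{sec:diff}, we have $\omega\le\eta$ at each $X_0^n$, with $\eta$ independent of $n$. Thus \eqref{eq:estimate} bounds the integral by $(t_n+4\eta(2t_n))^2$, where
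\[
t_n=\frac{c(\gamma_n)+\delta_n(1+\sqrt{M_2(\mu)}+\sqrt m)}{1-\delta_n}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{alfonsi}
A.~Alfonsi and B.~Jourdain.
Squared quadratic Wasserstein distance: optimal couplings and Lions differentiability.
\emph{ESAIM Probab. Stat.}, 24:703--717, 2020.

\bibitem{asplund}
E.~Asplund and R.~T. Rockafellar.
Gradients of convex functions.
\emph{Trans. Amer. Math. Soc.}, 139:443--467, 1969.

\bibitem{bl}
C.~Bertucci and P.-L. Lions.
An approximation of the squared Wasserstein distance and an application to Hamilton-Jacobi equations.
arXiv:2409.11793, 2024.

\bibitem{bls}
C.~Bertucci, P.-L. Lions, and P.~E. Souganidis.
Optimal control of the Dyson equation.
arXiv:2610.06460, 2026.

\bibitem{brezis}
H.~Brezis.
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, 2011.

\bibitem{gnt1}
T.~O. Gallou\"et, A.~Natale, and G.~Todeschi.
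Metric extrapolation in the Wasserstein space.
arXiv:2407.10516, 2024.

\bibitem{gnt2}
T.~O. Gallou\"et, A.~Natale, and G.~Todeschi.
Toland duality and particle approximations for signed Wasserstein barycenters.
arXiv:2609.17073, 2026.

\bibitem{kkn}
J.~Kim, Y.-H. Kim, and A.~Natale.
Stability of Wasserstein projections in convex order via metric extrapolation.
arXiv:2507.19221, 2025.

\bibitem{lasry}
J.-M. Lasry and P.-L. Lions.
A remark on regularization in Hilbert spaces.
\emph{Israel J. Math.}, 55:257--266, 1986.

\bibitem{lionscours}
P.-L. Lions.
Lectures at the Coll\`ege de France, 2007--2008.

\bibitem{smulian}
V.~L. \v{S}mulian.
Sur la d\'erivabilit\'e de la norme dans l'espace de Banach.
\emph{C. R. (Doklady) Acad. Sci. URSS}, 27:643--648, 1940.

\end{thebibliography}

\end{document}
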